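\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Uniqueness and Independent Charges of Self-Dual Vortices
in $3+1$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the self-dual Chern-Simons vortex equation, which also governs
the charged vortices of Ghosh and Khare in $3+1$ dimensions, has exactly one
topological solution for any two vortex points, and that this solution is
nondegenerate. This was known only at small or large separation. The proof
covers every compactly supported positive source of vortex number at most
two, and we construct a smeared source of vortex number less than three for
which uniqueness fails. We also find all finite energy solutions of the Gauss
law around any topological multivortex, for the dielectric functions
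$|\phi|^{-2\gamma}$ with $\gamma>0$. Each vortex can be given its own charge.
\end{abstract}
\maketitle

Two basic facts are known about the vortices of the abelian Higgs
model~\cite{no}. At the self-dual coupling they are determined by the zeros of
the Higgs field~\cite{taubes}, and at finite energy per unit length they are
electrically neutral~\cite{jz}. In $2+1$ dimensions a Chern-Simons ({\bf CS})
term gives them a charge~\cite{pk,hkp}. In $3+1$ dimensions Ghosh and
Khare~\cite{gk} obtained charged self-dual vortices from a model of the Lee-Nam
type~\cite{ln}, with a neutral scalar and a dielectric function proportional to
$|\phi|^{-2}$. They reduced the magnetic equations to the pure {\bf CS} vortex
equation and found a one-parameter family of solutions of the Gauss law. They
also stated, referring to Wang~\cite{wang}, that the topological solutions are
unique. However, Refs.~\cite{wang,sy} prove existence, and uniqueness was left
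open~\cite{dunne}. The difficulty is that the nonlinearity is not monotone.
Uniqueness was proved for radial solutions in Ref.~\cite{chmy}.
Choe~\cite{choe} proved uniqueness and nondegeneracy when the distances between
the zeros are all sufficiently large or all sufficiently small, and there are
related results on a torus~\cite{choe,tar,hl}. We know of no proof covering
intermediate distances, even for two vortices, although this is the range that
matters for their scattering~\cite{dyn}.

In this letter we settle the two-vortex case. The topological solution is
unique at every separation, and its linearized operator has a positive lower
bound independent of the separation. The proof uses only the positivity and the
total strength of the source. In that generality we show that vortex number two
cannot be replaced by three. We also solve the Gauss law completely for
topological vortices of any vortex number, with any inverse power of $|\phi|$ as
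the dielectric function. A configuration with $k$ distinct zeros carries $k$
independent charges, and the solutions of Ref.~\cite{gk} are those of least
energy for a given total charge. Our main tool is symmetrization. We use the
level set method of Talenti~\cite{talenti} and Ding's argument in
Ref.~\cite{chenli}. The idea of deducing uniqueness from an isoperimetric
eigenvalue bound is taken from the work of Bandle and Suzuki on the Liouville
equation~\cite{bandle}.

We start from the Lagrangian of Ref.~\cite{gk},
\be
{\cal L}=-\frac{G}{4}F_{\mu\nu}F^{\mu\nu}+\frac12|D_\mu\phi|^2
+\frac G2\,\partial_\mu N\partial^\mu N
-\frac{e^2}{8G}(|\phi|^2-v^2)^2-\frac{e^2}{2}N^2|\phi|^2 ,
\label{lag}
\ee
with $D_\mu=\partial_\mu-ieA_\mu$, and take $G=G_0(|\phi|/v)^{-2\gamma}$ with
$\gamma>0$. The choice made there is $\gamma=1$. By rescaling the fields and the
coordinates we set $e=v=G_0=1$. For static fields independent of $x_3$, the
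self-duality equations and the Gauss law are
\be
(D_1+iD_2)\phi=0,\qquad 2GF_{12}=1-|\phi|^2,\qquad N=A_0,
\label{bps}
\ee
\be
\nabla\cdot(G\nabla A_0)=|\phi|^2A_0 .
\label{gauss}
\ee
When $N=A_0$, these two fields cancel from the field equations for $\phi$ and
$A_i$, and the equation for $N$ coincides with (\ref{gauss}). Since $G$ is
infinite at the zeros of $\phi$, equations containing $G$ are imposed away from
the zeros.

Let the distinct zeros be $p_1,\dots,p_k$, with multiplicities $n_j$, and let
$n=\sum n_j$. In the usual way~\cite{taubes,hkp}, gauge classes of solutions
$(\phi,A_i)$ of (\ref{bps}) correspond to solutions $u=\ln|\phi|^2$ of
\be
\nabla^2u+f(u)=\sigma,\qquad f(u)=e^{\gamma u}(1-e^u),
\label{main}
\ee
with $\sigma=4\pi\sum n_j\delta(x-p_j)$. For $\gamma=1$ this is the {\bf CS}
vortex equation.

We shall also allow $\sigma$ to be any compactly supported positive measure, and
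then define the real number $n>0$ by $\int d\sigma=4\pi n$. A {\it topological
solution} is a distributional solution $u\le0$ which tends to zero at infinity.
For point sources the condition $u\le0$ follows from the maximum principle.
Since $0\le f(u)\le1$, the function $u$ differs from the logarithmic potential
of $\sigma$ by a $C^1$ function. Since $f'(0)=-1$, both $u$ and $\nabla u$ decay
exponentially. Integrating (\ref{main}) gives
\be
\int f(u)\,d^2x=4\pi n .
\label{flux}
\ee
For vortices the flux is thus $2\pi n$, and the energy and the charge per unit
length are
\be
E=\pi n+\langle A_0,A_0\rangle,\qquad Q=\int|\phi|^2A_0\,d^2x ,
\ee
where
\be
\langle A,A'\rangle=\int\left(G\,\nabla A\cdot\nabla A'
+|\phi|^2AA'\right)d^2x .
\ee

We first determine the possible electric fields. Fix any topological vortex
solution, and define the charge attached to $p_j$ by
\be
Q_j=-\lim_{\epsilon\to0}\oint_{|x-p_j|=\epsilon}G\,\partial_rA_0\,dl .
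\label{qj}
\ee
We claim the following.

{\it (A) For every $\gamma>0$ and all real $Q_1,\dots,Q_k$, eq.~(\ref{gauss})
has exactly one finite energy solution with these charges. There is a symmetric
positive definite matrix $C$, depending only on $u$ and $\gamma$, such that}
\be
Q=\sum_jQ_j,\qquad E=\pi n+\sum_{i,j}Q_i(C^{-1})_{ij}Q_j .
\label{energy}
\ee

The reason is that a point has positive capacity for a weight such as $G$, a
phenomenon familiar from weighted potential theory~\cite{fjk}. Let ${\cal H}$ be
the Hilbert space of functions on the punctured plane with
$\langle A,A\rangle<\infty$. Let ${\cal H}_0$ be the closure in ${\cal H}$ of the
smooth functions with compact support in the punctured plane. The finite energy
solutions of (\ref{gauss}) form the orthogonal complement of ${\cal H}_0$.

Near $p_j$ the weight $G$ is comparable to $|x-p_j|^{-2\gamma n_j}$. Let
$\bar A(\epsilon)$ be the mean of $A\in{\cal H}$ over the circle
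$|x-p_j|=\epsilon$. For small $\epsilon'<\epsilon$ the Schwarz inequality gives
\be
|\bar A(\epsilon)-\bar A(\epsilon')|^2\le
{\rm const}\;\epsilon^{2\gamma n_j}\int_{|x-p_j|<\epsilon}G|\nabla A|^2d^2x .
\label{mean}
\ee
Hence $c_j(A)=\lim_{\epsilon\to0}\bar A(\epsilon)$ exists and is a continuous
linear functional, which vanishes on ${\cal H}_0$. Combining (\ref{mean}) with
the Poincar\'e inequality on circles, we get
\be
\frac1{\epsilon^2}\int_{\epsilon<|x-p_j|<2\epsilon}G\,(A-c_j)^2d^2x\le
{\rm const}\int_{|x-p_j|<2\epsilon}G|\nabla A|^2d^2x\;\longrightarrow\;0 .
\ee
If all $c_j(A)$ vanish, we can therefore cut $A$ off near the zeros with
arbitrarily small error in ${\cal H}$. The same is true near infinity, where $G$
and $|\phi|$ tend to one. Thus ${\cal H}_0$ is exactly the common kernel of the
$c_j$. Functions constant near each zero show that the $c_j$ are independent.
So there is one solution for each choice of $(c_1,\dots,c_k)$.

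Let $\alpha_j$ be the solution with $c_i(\alpha_j)=\delta_{ij}$, and put
$C_{ij}=\langle\alpha_i,\alpha_j\rangle$. Let $\zeta_j$ be a smooth compactly
supported function equal to one near $p_j$ and to zero near the other zeros. For
$A_0=\sum c_i\alpha_i$, integration by parts shows that the limit (\ref{qj})
exists and equals $\langle A_0,\zeta_j\rangle$. As
$\zeta_j-\alpha_j\in{\cal H}_0$, this gives $Q_j=\sum_iC_{ji}c_i$. The Gram
matrix $C$ is positive definite, so the charges can be prescribed freely, and
the formula for $E$ follows. Finally, $A_0$ decays exponentially, and
integrating (\ref{gauss}) gives $Q=\sum Q_j$. This proves (A).

For $\gamma=1$, the function $1-|\phi|^2$ used in Ref.~\cite{gk} solves
(\ref{gauss}) with $c_j=1$ and $Q_j=4\pi n_j$. Hence $\sum_iC_{ji}=4\pi n_j$,
and the Schwarz inequality gives
\be
E\ge\pi n+\frac{Q^2}{4\pi n},
\ee
with equality precisely when $A_0$ is a multiple of $1-|\phi|^2$.

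The argument also shows how the Julia-Zee theorem is avoided. By (\ref{qj}),
the $j$th core bears a line charge $-Q_j$, with a matching source for $N$, and
these line charges balance the charge of the Higgs field. They are present in
the topological solutions of Ref.~\cite{gk} as well. If they are forbidden, (A)
gives $A_0=0$. In the ordinary model, $\gamma=0$, they would cost infinite
energy.

We turn to eq.~(\ref{main}). Existence, for all $\gamma>0$ and all $\sigma$ as
above, follows by monotone iteration as in Ref.~\cite{sy}. We recall the method
because we need it again later. Suppose that $\underline u\le0$ is integrable,
tends to zero at infinity and is a subsolution, that is,
$\nabla^2\underline u+f(\underline u)\ge\sigma$. Take $K\ge\sup_{t\le0}|f'(t)|$
and define
\be
u_0=0,\qquad u_{m+1}=(K-\nabla^2)^{-1}\left[Ku_m+f(u_m)-\sigma\right].
\label{iter}
\ee
The kernel of $(K-\nabla^2)^{-1}$ is positive and $Kt+f(t)$ is nondecreasing, so
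$\underline u\le u_{m+1}\le u_m\le0$. The limit is a topological solution lying
above $\underline u$.

To find a subsolution, put $W(t)=\int_t^0f(\tau)\,d\tau$, and let $w$ be the
domain wall defined by $w'=\sqrt{2W(w)}$ and $w(0)=-\ln4$. For $|x|>L$ take
$\underline u=w(|x|-L)$, so that
$\nabla^2\underline u+f(\underline u)=w'/|x|\ge0$. For $|x|<L$ let
$\underline u$ solve $\nabla^2\underline u=\sigma$ with boundary value $-\ln4$.
Its radial derivative at the boundary is $O(1/L)$, which is less than $w'(0)$
for large $L$. The kink at $|x|=L$ then has the required sign.

Our main result concerns uniqueness.

{\it (B) Let $\gamma=1$ and $n\le2$. Then eq.~(\ref{main}) has exactly one
topological solution. There is a constant $\lambda>0$, independent of $\sigma$,
such that this solution satisfies
$-\nabla^2+e^u(2e^u-1)\ge\lambda$ as an operator on $L^2(\mathbb R^2)$.}

The proof has three steps. We first bound the areas of the sublevel sets of an
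arbitrary solution. We then use these bounds to compare the linearized operator
with a fixed radial step potential. Finally we show that the step potential has
a positive spectrum.

The first step is valid for all $\gamma>0$ and all $n$. For a topological
solution $u$ and $t<0$, define $r(t)$ and $a(t)$ by
\be
\pi r(t)^2={\rm area}\{u\le t\},\qquad
2\pi a(t)=\int_{u>t}f(u)\,d^2x .
\ee
By (\ref{flux}), $0\le a\le2n$. Let $0<h<|t|$, and multiply (\ref{main}) by
$\min\{h,(u-t)_+\}$, where the subscript denotes the positive part. Since
$\sigma\ge0$, we obtain
\be
\int_{t<u<t+h}|\nabla u|^2d^2x\le2\pi h\,a(t).
\ee
For a general measure, one does this first for a mollification of $u$ and then
uses lower semicontinuity of the Dirichlet integral. On the other hand, the
coarea formula and the isoperimetric inequality give
\be
\int_{t<u<t+h}|\nabla u|\,d^2x\ge2\pi h\,r(t).
\ee
By the Schwarz inequality these two estimates imply
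\be
a(t)\left[r(t+h)^2-r(t)^2\right]\ge2h\,r(t)^2 .
\label{iso}
\ee

We draw two consequences from (\ref{iso}). Since $a\le2n$, we have
$r(t+h)^2\ge(1+h/n)\,r(t)^2$. Subdividing an interval and passing to the limit
gives
\be
r(t')^2\ge e^{(t'-t)/n}\,r(t)^2,\qquad t\le t'<0 .
\label{growth}
\ee
Next, by the definition of $a$,
\be
a(t)-a(t+h)\ge\frac12\left[r(t+h)^2-r(t)^2\right]\min_{[t,t+h]}f .
\ee
Together with (\ref{iso}), this gives $-aa'\ge fr^2$ almost everywhere. As $a^2$
is nonincreasing, we may integrate this inequality to get
\be
a(t)^2\ge2\int_t^0f(\tau)\,r(\tau)^2d\tau .
\label{wall}
\ee
Letting $t\to-\infty$ and interchanging the integrations, we find
\be
\int W(u)\,d^2x\le2\pi n^2 .
\label{poh}
\ee
For $\gamma=1$ this reads $\int(1-e^u)^2d^2x\le4\pi n^2$.

In the second step we take $\gamma=1$ and $n\le2$. Write $y=e^u$, so that
$f=y(1-y)$ and $f'=y(1-2y)$. Let $\pi\rho^2$ be the area of the region
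$y\le\frac12$, which is where $f'\ge0$. Since $1/n\ge\frac12$,
eq.~(\ref{growth}) gives
\be
r(\ln\eta)^2\le\rho^2\sqrt{2\eta}\quad(0<\eta\le\tfrac12),\qquad
r(\ln\eta)^2\ge\rho^2\sqrt{2\eta}\quad(\tfrac12\le\eta<1).
\label{dist}
\ee
Now $\sqrt{2\eta}$ is the distribution function of $\xi^2/2$ when $\xi$ is
uniformly distributed on $[0,1]$. The first inequality therefore implies, for
every continuous nonincreasing function $g$ on $[0,\frac12]$,
\be
\int_{y\le1/2}g(y)\,d^2x\le\pi\rho^2\int_0^1g(\xi^2/2)\,d\xi .
\label{dom}
\ee
Choose $g=-y(1-y)$. Then $\int_{y\le1/2}f\,d^2x\ge\frac7{60}\pi\rho^2$, and so
by (\ref{flux})
\be
a(-\ln2)\le4-\frac{7}{120}\rho^2 .
\label{up}
\ee
Inserting the second inequality of (\ref{dist}) into (\ref{wall}) gives
\be
a(-\ln2)^2\ge2\rho^2\int_{1/2}^1(1-\eta)\sqrt{2\eta}\,d\eta
=\frac{8\sqrt2-7}{15}\,\rho^2\ge0.287\,\rho^2 .
\label{low}
\ee
If $\rho^2\ge24$, then $a(-\ln2)^2$ is at most $6.76$ by (\ref{up}) and at least
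$6.88$ by (\ref{low}). Therefore
\be
\rho^2<24 .
\label{rho}
\ee

In order to compare two different solutions, we work with the monotone envelope
of $f'$,
\be
P(u)=\max_{u\le t\le0}f'(t)=y(1-2y)+2\left(\tfrac14-y\right)_+^2 .
\ee
It is nonincreasing in $y$, lies between $-1$ and $\frac18$, and is negative for
$y>\frac12$. We need the two integrals
\be
\int_0^1\frac{\xi^2}{2}(1-\xi^2)\,d\xi=\frac1{15},\qquad
\int_0^12\left(\frac14-\frac{\xi^2}2\right)_+^2d\xi=\frac{\sqrt2}{30}.
\ee
From (\ref{dom}) and (\ref{rho}),
\be
\int P_+\,d^2x\le24\pi\,\frac{2+\sqrt2}{30}<\frac{11}{4}\pi .
\label{p1}
\ee
Also, $1+P=(1-y)^2+3f+2(\frac14-y)_+^2$. We estimate the three terms by
(\ref{poh}), (\ref{flux}) and (\ref{dom}) respectively, and obtain
\be
\int(1+P)\,d^2x\le16\pi+24\pi+\frac{4\sqrt2}{5}\pi<\frac{165}{4}\pi .
\label{p2}
\ee
Since $-1\le P\le\frac18$, eqs.~(\ref{p1}) and (\ref{p2}) show that every set
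$\Omega$ of area $\pi R^2$ satisfies
\be
\int_\Omega P\,d^2x\le
\pi\min\left\{\frac{R^2}8,\ \frac{11}4,\ \frac{165}4-R^2\right\}
=\int_{|x|<R}P_0\,d^2x .
\label{sets}
\ee
Here $P_0$ is the following function of $r=|x|$:
\be
P_0=\begin{cases}
\ 1/8, & r^2<22,\\
\ 0, & 22<r^2<77/2,\\
\ -1, & r^2>77/2 .
\end{cases}
\ee
Let $\psi\in H^1(\mathbb R^2)$, and let $\psi_*$ be the symmetric decreasing
rearrangement of $|\psi|$. Applying (\ref{sets}) to the sets $\{\psi^2>\tau\}$
and integrating over $\tau>0$ gives $\int P\psi^2\le\int P_0\psi_*^2$.
Rearrangement preserves the $L^2$ norm and does not increase the Dirichlet
integral~\cite{ps}. Hence
\be
\int\left(|\nabla\psi|^2-P(u)\psi^2\right)d^2x\ge\lambda\int\psi^2d^2x ,
\label{gap}
\ee
where $\lambda$ is the bottom of the spectrum of the fixed operator
$-\nabla^2-P_0$.

The third step is to show that $\lambda>0$. The essential spectrum of
$-\nabla^2-P_0$ begins at $1$. If $\lambda\le0$, there would thus be a positive,
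radial, exponentially decaying ground state $\psi$. Let $b(r)$ be piecewise
smooth, of order $r^2$ at the origin and of order $r$ at infinity, with jumps
$[b]$. Integration by parts gives
\begin{align}
\int_0^\infty(\psi'^2-P_0\psi^2)\,r\,dr
={}&\int_0^\infty\Big(\psi'+\frac br\psi\Big)^2r\,dr
+\sum_{\rm jumps}[b]\,\psi^2\nonumber\\
&+\int_0^\infty(rb'-b^2-r^2P_0)\,\psi^2\,\frac{dr}r .
\label{ric}
\end{align}
We choose $b$ so that the right side is positive. Let
\be
T(z)=\frac2z-\frac14-\frac z{72},\qquad 0<z\le\frac{11}4 .
\ee
This function decreases to $T(\frac{11}4)=\frac8{11}-\frac{83}{288}>0.439$. It
satisfies
\be
-2zT'-1-zT^2=z\left[\frac1{12}-\Big(\frac14+\frac z{72}\Big)^2\right]>0,
\label{T}
\ee
because $83^2=6889<6912=288^2/12$. Put
\be
b=\begin{cases}
\ 1/T(r^2/8), & r^2<22,\\
\ 1/\left[T(\frac{11}4)-\frac12\ln(r^2/22)\right], & 22<r^2<77/2,\\
\ r+\frac14, & r^2>77/2 .
\end{cases}
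\ee
Since $\frac12\ln\frac74<0.280$, the denominator in the second line stays above
$0.159$. The quantity $rb'-b^2-r^2P_0$ is $b^2$ times (\ref{T}) in the first
region, zero in the second, and $\frac r2-\frac1{16}>0$ in the third. The
function $b$ is continuous at $r^2=22$. At $r^2=77/2$ it jumps upward, from less
than $6.29$ to more than $6.45$. The right side of (\ref{ric}) is therefore
strictly positive, while the left side equals $\lambda\int\psi^2r\,dr\le0$. This
contradiction shows that $\lambda>0$.

Now let $u$ and $\tilde u$ be topological solutions with the same source. Their
difference is $C^1$ and decays exponentially together with its gradient, so
$\psi=(\tilde u-u)_+$ belongs to $H^1$. Subtracting the two equations and
multiplying by $\psi$ gives
\be
\int|\nabla\psi|^2d^2x=\int\left[f(\tilde u)-f(u)\right]\psi\,d^2x
\le\int P(u)\,\psi^2d^2x .
\label{diff}
\ee
By (\ref{gap}), $\psi=0$. Exchanging the two solutions shows that $\tilde u=u$.
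Since $f'(u)\le P(u)$, eq.~(\ref{gap}) also gives the bound on the linearized
operator. This proves (B).

Together, (A) and (B) classify the static topological self-dual solutions of the
model of Ref.~\cite{gk} with $n\le2$. Up to gauge transformations there is
exactly one for each choice of the zeros and of one real charge at each distinct
zero. Statement (B) applies without change to the pure {\bf CS} theory, where it
shows that the two-vortex moduli space is the space of unordered pairs of points.

The same method reaches arbitrarily large vortex numbers when the dielectric
function is less singular.

{\it (C) If $0<\gamma\le1$ and $n\le1/(2\gamma)$, eq.~(\ref{main}) has exactly
one topological solution.}

Here $f'=\gamma y^\gamma-(1+\gamma)y^{1+\gamma}$ increases from $0$ up to the
point $y_*=\gamma^2/(1+\gamma)^2\le\frac14$, and then decreases to $-1$. Its
maximum is $\gamma y_*^\gamma/(1+\gamma)$. As $4^\gamma\ge1+\gamma$, this is at
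most $\kappa=\gamma/(1+\gamma)^2\le\frac14$. The envelope
$P(u)=\max_{u\le t\le0}f'(t)$ differs from $f'$ only where $f'\ge0$, so
\be
0\le1+P\le(1+\kappa)\min\{1,\ 1+f'\}.
\ee
A direct calculation gives $1+f'=\gamma(1+\gamma)W+(1+2\gamma)f$. By (\ref{poh})
and (\ref{flux}),
\be
\frac\kappa\pi\int(1+f')\,d^2x\le2(\gamma n)^2+4\gamma n<\frac{11}4 .
\ee
Thus (\ref{gap}) holds with $P_0=\kappa$ for $\kappa r^2<\frac{11}4$ and
$P_0=-1$ outside this disc. In (\ref{ric}) take $b=1/T(\kappa r^2)$ inside and
$b=r+\frac14$ outside. The jump is from less than $2.3$ to more than
$\sqrt{11}$. So again $\lambda>0$, and (\ref{diff}) proves (C).

We return to $\gamma=1$ and show that two is the largest integer for which (B)
holds with general sources.

{\it (D) For $\gamma=1$ there is a compactly supported radial source
$\sigma\ge0$ with $n<2.98$ for which eq.~(\ref{main}) has at least two
topological solutions.}

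Let $R=22/5$. On $r\ge R$, let $U(r)$ solve
\be
U''+U'/r+f(U)=0,\qquad U(R)=-\ln4,\qquad U(\infty)=0 .
\label{ext}
\ee
Such a solution exists between the subsolution $w(r-R)$ and the supersolution
$0$, and it decays exponentially. Put $q=U'$ and $s=1-e^U$. Since $(rq)'=-rf(U)$,
we have $q>0$. Define $u=U$ for $r\ge R$ and $u=-\ln4$ for $r\le R$. Then $u$ is
a topological solution of (\ref{main}). Its source consists of the density
$\frac3{16}$ on the disc $r<R$ and the line density $q(R)$ on the boundary
circle, so that
\be
2n=\frac3{32}R^2+R\,q(R).
\label{mass}
\ee

To estimate $q(R)$ we use three consequences of (\ref{ext}):
\begin{gather}
(q^2-s^2)'=-2q^2/r,\qquad (q-s)'=e^U(q-s)-q/r,\label{id1}\\
\left[r(q^2-s^2)+2(U+s)\right]'=-(q-s)^2 .\label{id2}
\end{gather}
The first gives $q\ge s$. The second then gives $(q-s)'\ge-q/R$, and hence
$q-s\le|U|/R$. For $|U|\le\ln4$ we also have $s\ge|U|/2$. Therefore
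\be
0\le\int_R^\infty(q-s)^2dr\le\frac1{R^2}\int_{-\ln4}^0\frac{U^2}{s}\,dU
\le\frac{(\ln4)^2}{R^2}<0.1 .
\ee
Integrating (\ref{id2}) gives
\be
q(R)^2=\frac9{16}+\frac1R\left[2\ln4-\frac32+\int_R^\infty(q-s)^2dr\right],
\ee
which lies between $0.851$ and $0.875$. Thus $0.92<q(R)<0.94$, and (\ref{mass})
gives $n<2.98$.

We next show that $-\nabla^2-f'(u)$ has a negative eigenvalue. Take the trial
function $\psi=2-r^2/R^2$ for $r\le R$ and $\psi=q(r)/q(R)$ for $r\ge R$. Inside
the disc $f'=\frac18$, and
\be
\int_0^R(\psi'^2-f'\psi^2)\,r\,dr=1-\frac{7R^2}{48}<-1.82 .
\ee
Outside, $q''+q'/r+f'q=q/r^2$. We integrate by parts, and use
$q'(R)=-q(R)/R-\frac3{16}$ and the first identity in (\ref{id1}). This gives
\begin{align}
\int_R^\infty(\psi'^2-f'\psi^2)\,r\,dr
&=-\frac{Rq'(R)}{q(R)}-\frac1{q(R)^2}\int_R^\infty\frac{q^2}r\,dr\nonumber\\
&=\frac12+\frac{3R}{16\,q(R)}+\frac9{32\,q(R)^2}<1.73 .
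\end{align}
The sum of the two contributions is negative. The operator therefore has a
bounded ground state $\psi_0>0$ with eigenvalue $-\mu<0$.

At large $r$ we have $\mu-f'(u)>1$, while $f(u)\le|u|$ everywhere. Comparison
with the Bessel function $K_0(r)$ then shows that $\psi_0/|u|$ is bounded. So
for small $\epsilon>0$ the function $u+\epsilon\psi_0$ is negative, and
\be
\nabla^2(u+\epsilon\psi_0)+f(u+\epsilon\psi_0)-\sigma
=\epsilon\mu\psi_0+O(\epsilon^2\psi_0^2)\ge0 .
\ee
The iteration (\ref{iter}) now yields a topological solution above
$u+\epsilon\psi_0$, and this solution differs from $u$. This proves (D).

We close with some questions which are not answered here.
(i) Are three point vortices determined by their positions when $\gamma=1$? The
source in (D) is smeared and is not a vortex configuration of (\ref{lag}), so it
does not decide this. It does show that a proof must use more than the
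positivity and the total strength of the source.
(ii) For general positive sources, uniqueness first fails at some real value of
$n$ between $2$ and $2.98$. What is this value, and is the extremal source
radial?
(iii) Can the line charges (\ref{qj}) be carried by an additional field bound to
the cores, and are vortices with unequal charges then dynamically stable?
(iv) What replaces (A) for nontopological vortices, where $G$ also diverges at
infinity?

\end{document}
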